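\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Bell's triangle wave is the best local approximation\\ in mean square to the singlet correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I show that every local hidden variables model misses the singlet correlations by at least $5/6-8/\pi^2$ in mean square, whether the settings range over the circle or over the sphere. Only Bell's hemisphere model attains this value, and it is the unique best model in every dimension. This solves a problem of Gr\"ubl and Wurzer and answers a question of Gill. Up to sampling error, the same bound holds for networks of classical computers with memory.
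\end{abstract}

\section{Introduction}

Gill (2021) \cite{gillComment}, commenting on Christian (2018) \cite{christian}, sets out three forms of Bell's theorem \cite{Bell} which rule out a local model of the singlet correlations. The first says that no family of $\pm1$ valued random variables has $\E(X_aY_b)=-a\cdot b$ for all directions $a,b$. The second, Gull's theorem \cite{gillGull}, says that two separated computers cannot generate that curve. The third, Gill's theorem \cite{gill2003}, allows the computers to have memory and deals with finitely many trials. None of the three says how close to the whole curve a local model can come. That is the subject of this paper.

Gr\"ubl and Wurzer (2010) \cite{GW} posed the problem of finding the least mean square error, for $a$ and $b$ uniform on the sphere, among local models with perfect anti-correlation. They treated the case of the circle, for continuous rotation invariant correlations, and placed the least root mean square error between $0.1339\ldots$ and $0.1508\ldots$. The lower bound rests on an inequality going back to \.Zukowski (1993) \cite{Zuk}. The upper bound is the error of Bell's own example, in which the outcomes are read from a randomly oriented pair of hemispheres and the correlation is a triangle wave. On the sphere, the inequality of Kaszlikowski and \.Zukowski (2000) \cite{KZ} gives, by Cauchy--Schwarz, the lower bound $1/(4\sqrt3)=0.1443\ldots$. These are the best earlier bounds that I know. Gill (2020) \cite{gillTriangle} ends by asking whether the triangle wave can be shown to be the closest classical curve to the cosine in $L^2$.

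There were reasons for doubt. The same paper exhibits classical correlations which exceed the triangle wave, and even the cosine, on whole intervals. Following Kent and Pital\'ua-Garc\'ia (2014) \cite{KP}, Chistikov, Goulko, Kent and Paterson (2020) \cite{globe} proved that at almost every fixed angle between the settings, hemispheres do not give the strongest anti-correlation. Llamas et al.\ (2025) \cite{Llamas} find cogwheels, labyrinths and stripes numerically. The rearrangement inequality of Baernstein and Taylor (1976) \cite{BT} does favour hemispheres, but it needs a monotone kernel. The kernel in the present problem is the difference between the cosine and the triangle wave, which is not monotone.

I prove that Bell's example is nevertheless optimal, and uniquely so. The competing models need not be rotation invariant or perfectly anti-correlated, and their hidden variables may live in any space. The result holds for settings on any sphere $S^{d-1}$. For $d>3$ too, $-a\cdot b$ is a quantum correlation, by Tsirelson's Clifford algebra construction \cite{Tsirelson}.

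\section{The nearest local model, a sharp Bell inequality, and a limit on computer simulation}

This section contains three results: (a) the exact distance from the singlet correlations to the local ones; (b) a sharp Bell inequality from which (a) follows, with one proof for the circle and another for spheres; and (c) a finite sample version of (a) for computers with memory. I first fix notation and collect some standard facts.

Let $d\ge2$ and let $\sigma$ be the uniform probability measure on $S^{d-1}$. Write $t=a\cdot b$, and regard functions of $t$ as functions of $(a,b)$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\sigma\otimes\sigma)$. Under $\sigma\otimes\sigma$, the variable $t$ has density $p_d(t)=p_d(0)(1-t^2)^{(d-3)/2}$, and I write $\E_d$ for the corresponding expectation. Then $\E_dt^2=1/d$. Put
\[
c_d=\E_d|t|=\frac{2p_d(0)}{d-1},\qquad \kappa_d=1-d\,c_d^2 .
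\]
In particular $c_2=2/\pi$ and $c_3=1/2$. For bounded measurable $f,g$ on the sphere and $k$ on $[-1,1]$, define
\[
m(f)=\int a\,f(a)\dd\sigma(a),\qquad [f,g]_k=\iint k(a\cdot b)f(a)g(b)\dd\sigma(a)\dd\sigma(b).
\]
Thus $[f,g]_t=m(f)\cdot m(g)$. For a unit vector $e$ let $h_e(a)=\sgn(e\cdot a)$, so that $m(h_e)=c_de$. If $|f|\le1$, then $e\cdot m(f)\le c_d$, with equality only if $f=h_e$ almost everywhere. The triangle wave is
\begin{equation}\label{T}
T(t)=\frac2\pi\arcsin t=\int h_e(a)h_e(b)\dd\sigma(e).
\end{equation}
Hence $\langle k,T\rangle=[h_e,h_e]_k$ for every $e$, and $\E_d[tT(t)]=c_d^2$.

I use the classical multipliers of the hemispherical transform \cite{Groemer,Rubin}. If $Q$ is a spherical harmonic of degree $\ell$, then $\int h_eQ\dd\sigma=\eta_\ell Q(e)$, where $\eta_\ell=0$ for even $\ell$ and
\begin{equation}\label{eta}
\eta_1=c_d,\qquad \eta_{\ell+2}=-\frac{\ell}{\ell+d}\,\eta_\ell\quad(\ell\text{ odd}).
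\end{equation}

Finally, suppose that $e\cdot a=\sin\psi$ with $|\psi|\le\pi/2$, and let $b$ be uniform. Projecting $b$ onto a plane containing $a$ and $e$ gives
\begin{equation}\label{polar}
a\cdot b=r\cos\theta,\qquad e\cdot b=r\sin(\theta+\psi),
\end{equation}
with $\theta$ uniform on $[0,2\pi)$ and independent of $r$. If $d=2$ then $r=1$. If $d\ge3$ then $r$ has density proportional to $r\,p_{d-1}(r)$ on $[0,1]$. For odd $k$ it follows that
\begin{equation}\label{lune}
\int k(a\cdot b)h_e(b)\dd\sigma(b)=\frac1\pi\,\E\int_{-\psi}^{\pi-\psi}k(r\cos\theta)\dd\theta=\frac2\pi\,\E\int_0^\psi k(r\cos\theta)\dd\theta .
\end{equation}

\subsection{Bell's theorem: the exact distance}

A \emph{local model} consists of a probability space $(\Lambda,\mathbb P)$ and measurable functions $A,B:S^{d-1}\times\Lambda\to[-1,1]$. Its correlation function is
\[
C(a,b)=\int A(a,\lambda)B(b,\lambda)\dd\mathbb P(\lambda).
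\]
\emph{Bell's model} has $A=-B=h_e$ with $e$ uniform, so that $C=-T$. The singlet correlation is $-t$. With white noise it becomes $-Vt$, where $V\le1$ is the visibility. Put
\[
K_V(t)=Vt-T(t),\qquad K=K_1,\qquad \Delta_d=\|K\| .
\]
Call $V$ \emph{admissible} if $d=2$ and $V=1$, or if $d\ge3$ and $0.98\le V\le1$.

\begin{theorem}\label{main}
Let $d\ge2$ and let $V$ be admissible. Every local model satisfies
\begin{equation}\label{pyth}
\|C+Vt\|^2\ \ge\ \|K_V\|^2+\|C+T\|^2 .
\end{equation}
In particular, the least distance from a local correlation to the singlet correlation is $\Delta_d$, and
\[
\Delta_2=\Delta_3=\sqrt{\frac56-\frac8{\pi^2}}=0.1508\ldots .
\]
If $\|C+Vt\|=\|K_V\|$, then for almost every $\lambda$ we have $A(\cdot,\lambda)=-B(\cdot,\lambda)=h_{e(\lambda)}$ almost everywhere, and the unoriented axis $\pm e(\lambda)$ is uniformly distributed.

For $d=2$ and any $V<1$, Bell's model is not a nearest local model to $-Vt$.
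\end{theorem}

A point of a convex set is nearest to a given outside point exactly when the difference of the two defines a supporting hyperplane there. Here that hyperplane is a Bell inequality. It involves all settings at once, like those of \cite{Zuk,KZ}, but its kernel is $K_V$ instead of $t$.

\begin{theorem}\label{ineq}
Let $d\ge2$ and let $V$ be admissible. For all measurable $f,g:S^{d-1}\to[-1,1]$,
\[
G(f,g):=\langle K_V,T\rangle-[f,g]_{K_V}\ \ge\ 0,
\]
with equality only if $f=g=h_e$ almost everywhere for some $e$. If $d\ge3$, there is always a unit vector $e$ such that
\begin{equation}\label{stab}
G(f,g)\ \ge\ \frac{c_d}{500}\int|e\cdot a|\,\bigl(|f-h_e|+|g-h_e|\bigr)\dd\sigma(a).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{ineq}]
Since $C+Vt=K_V+(C+T)$,
\begin{equation}\label{expand}
\|C+Vt\|^2=\|K_V\|^2+\|C+T\|^2+2\langle K_V,C+T\rangle .
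\end{equation}
By Fubini's theorem, $\langle K_V,C+T\rangle=\int G\bigl(A(\cdot,\lambda),-B(\cdot,\lambda)\bigr)\dd\mathbb P\ge0$. This proves \eqref{pyth}. The stated values follow from
\[
\Delta_d^2=\frac1d-2c_d^2+\E_dT^2,\qquad \E_2T^2=\frac13,\qquad \E_3T^2=\frac4{\pi^2}\int_0^{\pi/2}\psi^2\cos\psi\dd\psi=1-\frac8{\pi^2}.
\]

If $\|C+Vt\|=\|K_V\|$, the last two terms of \eqref{expand} both vanish. So $A=-B=h_{e(\lambda)}$ almost surely, and $C=-T$ almost everywhere. Let $\nu$ be the law of $e(\lambda)=m(A(\cdot,\lambda))/c_d$. Integrate the identity $C=-T$ against $Q(a)Q'(b)$, where $Q,Q'$ are harmonics of odd degree. The multipliers \eqref{eta} are nonzero, so $\int QQ'\dd\nu=\int QQ'\dd\sigma$. Every monomial of positive even degree is a product of two monomials of odd degree. Therefore $\nu$ and $\sigma$ agree on even polynomials, and hence on even continuous functions.

Now let $d=2$ and $V<1$, so that $K_V(1)<0$. By \eqref{lune}, $\int K_V(a\cdot b)h_e(b)\dd\sigma(b)$ has the opposite sign to $h_e(a)$ when $e\cdot a$ is small and nonzero. Reversing the sign of $h_e$ there gives an $f$ with $G(f,h_e)<0$. Use $A=f$, $B=-h_e$ with probability $\epsilon$, and Bell's model otherwise. Then \eqref{expand} equals $\|K_V\|^2+2\epsilon G(f,h_e)+O(\epsilon^2)$, which is below $\|K_V\|^2$ for small $\epsilon$.
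\end{proof}

Gr\"ubl and Wurzer avoid assuming measurable sample paths, and \eqref{pyth} does not need them either. Suppose only that $X_a,Y_b$ are random variables in $[-1,1]$ and that $C(a,b)=\E(X_aY_b)$ is measurable. Cut the sphere into small cells $I_i$ of positive measure and choose $a_i,b_i\in I_i$. Apply Theorem \ref{ineq} to the step functions with values $X_{a_i}$ and $-Y_{b_j}$, and take expectations. Since $K_V$ is uniformly continuous,
\[
-\sum_{i,j}\sigma(I_i)\sigma(I_j)K_V(a_i\cdot b_j)C(a_i,b_j)\le\langle K_V,T\rangle+o(1),
\]
uniformly in the chosen points as the cells shrink. Averaging over independent uniform choices of the points and passing to the limit gives $\langle K_V,C+T\rangle\ge0$, as required.

\subsection{The Bell inequality on the circle}

Here $d=2$ and $V=1$. I write $G$ as a positive combination of the slacks in the chained inequalities of Pearle (1970) \cite{Pearle} and Braunstein and Caves (1990) \cite{BC}. Those inequalities are averaged over rotations, as in \cite{KP}. The weights come from folding the kernel in half again and again.

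Regard $f$ and $g$ as $2\pi$-periodic functions. Replacing $f(y)$ by $\frac12(f(y)-f(y+\pi))$, and likewise $g$, changes none of $[f,g]_K$, $m(f)$ and $m(g)$. So assume that both functions change sign under a shift by $\pi$. Define
\[
\rho(\theta)=\frac1{4\pi}\int_0^{2\pi}\bigl(f(y)g(y+\theta)+g(y)f(y+\theta)\bigr)\dd y,\qquad D(\theta)=1-\frac{2\theta}\pi-\rho(\theta).
\]
The function $\rho$ is continuous and even, and $\rho(\pi-\theta)=-\rho(\theta)$. Consequently $D(\pi/2)=0$ and
\begin{equation}\label{Gcircle}
G(f,g)=\frac2\pi\int_0^{\pi/2}k_0(\theta)D(\theta)\dd\theta,\qquad k_0(\theta)=\cos\theta-1+\frac{2\theta}\pi .
\end{equation}

\emph{Chained inequalities.} For $v_1,\dots,v_{2q}\in[-1,1]$ we have
\[
v_1v_2+v_2v_3+\dots+v_{2q-1}v_{2q}-v_{2q}v_1\le2q-2 .
\]
Indeed, by multilinearity it suffices to consider signs, and then the product of the $2q$ terms is $-1$. Let $L=\pi/q$ with $q\ge2$, and let $0\le\theta\le L$. Apply the inequality to
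\[
f(y),\ g(y+\theta),\ f(y+L),\ g(y+L+\theta),\ \dots,\ g(y+(q-1)L+\theta),
\]
and note that $-f(y)=f(y+qL)$. Average over $y$ and over the exchange of $f$ with $g$. The result is $q\bigl(\rho(\theta)+\rho(L-\theta)\bigr)\le2q-2$, that is,
\begin{equation}\label{chain}
D(\theta)+D(L-\theta)\ge0 .
\end{equation}

\emph{Folding.} Let $L_j=\pi/2^{j+1}$ and define
\[
k_{j+1}(\theta)=k_j(\theta)-k_j(L_j-\theta),\qquad 0\le\theta\le L_{j+1}.
\]
I claim that $k_j$ vanishes at $0$ and $L_j$, and that $k_j''<0<k_j'''$ in between. This holds for $j=0$, where $k_0''=-\cos$ and $k_0'''=\sin$. If it holds for $j$, then $k_{j+1}$ vanishes at both ends of its interval, and inside it
\[
k_{j+1}''(\theta)=k_j''(\theta)-k_j''(L_j-\theta)<0,\qquad k_{j+1}'''(\theta)=k_j'''(\theta)+k_j'''(L_j-\theta)>0 .
\]
The claim follows. By strict concavity $k_j>0$ on $(0,L_j)$, and hence also $0\le k_{j+1}\le k_j$ on $[0,L_{j+1}]$.

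Splitting $[0,L_j]$ at its midpoint gives
\[
\int_0^{L_j}k_jD=\int_0^{L_{j+1}}k_j(L_j-\theta)\bigl(D(\theta)+D(L_j-\theta)\bigr)\dd\theta+\int_0^{L_{j+1}}k_{j+1}D .
\]
The last term tends to zero as $j\to\infty$, because its integrand is uniformly bounded. By \eqref{Gcircle},
\[
G(f,g)=\frac2\pi\sum_{j\ge0}\int_0^{L_{j+1}}k_j(L_j-\theta)\bigl(D(\theta)+D(L_j-\theta)\bigr)\dd\theta ,
\]
and every term is nonnegative by \eqref{chain}.

\emph{Equality.} If $G(f,g)=0$, continuity gives $D(L_j-\theta)=-D(\theta)$ on $[0,L_j]$ for every $j$. So the maximum of $|D|$ on $[0,L_j]$ does not depend on $j$, and must equal $|D(0)|=|D(\pi/2)|=0$. Thus $\rho$ is the triangle wave, and $m(f)\cdot m(g)=\E_2[tT(t)]=c_2^2$. Both vectors have length at most $c_2$, so $m(f)=m(g)=c_2e$ for some $e$. This forces the original $f$ and $g$ to equal $h_e$ almost everywhere, and proves Theorem \ref{ineq} for $d=2$.

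\subsection{The Bell inequality on the sphere}

Now let $d\ge3$ and put $\delta=1-V\in[0,0.02]$. Pairs $f,g$ far from a hemisphere will be handled by harmonic analysis. Near a hemisphere, the danger is that $f$ and $g$ gain by disagreeing on a strip round the equator. I take this picture, and the splitting into $(f+g)/2$ and $(f-g)/2$, from the Davie--Reeds lower bound for Grothendieck's constant \cite{Reeds}. The first lemma bounds the cost of leaving the hemisphere, and the second bounds the gain from disagreement. In both, $e$ is a fixed unit vector and $z=e\cdot a$.

\begin{lemma}\label{cost}
For every $a$,
\[
h_e(a)\int K_V(a\cdot b)h_e(b)\dd\sigma(b)\ \ge\ c_d(\kappa_{d-1}-\delta)\,|z| .
\]
\end{lemma}

\begin{proof}
By oddness, assume $z=\sin\psi>0$. The function $K_V$ is concave on $[0,1]$ and vanishes at $0$, so $K_V(r\cos\theta)\ge K_V(r)\cos\theta$ for $0\le\theta\le\psi$. By \eqref{lune}, the integral is at least $\frac2\pi z\,\E K_V(r)$. Formula \eqref{lune} with $k(t)=t$ shows that $\frac2\pi\E r=c_d$. From the density of $r$,
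\[
\frac{\E K_V(r)}{\E r}=\frac{\E_{d-1}[tK_V(t)]}{\E_{d-1}t^2}=V-(d-1)c_{d-1}^2=\kappa_{d-1}-\delta .\qedhere
\]
\end{proof}

\begin{lemma}\label{gain}
Suppose that $|k(t)|\le\Phi(|t|)$, where $\Phi:[0,1]\to[0,\infty)$ is nondecreasing. If $|w|\le1$, then
\[
\bigl|[w,w]_k\bigr|\ \le\ 2c_d\,(d-1)\,\E_{d-1}\Phi(|t|)\int|z|\,|w|\dd\sigma .
\]
\end{lemma}

\begin{proof}
Fix $\epsilon\ge0$ and consider
\[
I(a,\epsilon)=\int_{|e\cdot b|\le\epsilon}\Phi(|a\cdot b|)\dd\sigma(b).
\]
Use \eqref{polar} and condition on $r$. We are then integrating $\Phi(r|\cos\theta|)$ over a translate, by $-\psi$, of the set $\{\theta:r|\sin\theta|\le\epsilon\}$. The integrand is at least as large on this set as anywhere off it. So $I(a,\epsilon)$ is greatest when $\psi=0$, that is, when $a\perp e$. In that case, given $e\cdot b=y$, the variable $a\cdot b$ is distributed as $\sqrt{1-y^2}$ times a variable with density $p_{d-1}$. Since $p_d\le p_d(0)$ for $d\ge3$, we get for every $a$
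\[
I(a,\epsilon)\le2p_d(0)\,\epsilon\,\E_{d-1}\Phi(|t|)=(d-1)c_d\,\epsilon\,\E_{d-1}\Phi(|t|).
\]
Now split the double integral $[w,w]_k$ according to which of $|e\cdot a|$ and $|e\cdot b|$ is larger. By symmetry and $|w|\le1$,
\[
\bigl|[w,w]_k\bigr|\le2\int|w(a)|\,I(a,|z|)\dd\sigma(a).\qedhere
\]
\end{proof}

The third lemma supplies the constants. It is proved in the appendix.

\begin{lemma}\label{const}
We have $\kappa_2>0.189$, and $1/4=\kappa_3\le\kappa_n<0.37$ for $n\ge3$. For every $n\ge2$ there are a number $\mu\le3/4$ and a nondecreasing function $\Phi$ such that
\[
|T(t)-\mu t|\le\Phi(|t|),\qquad n\,\E_n\Phi(|t|)\le0.144 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ineq} for $d\ge3$]
Write $c=c_d$, and write $[\cdot,\cdot]$ for $[\cdot,\cdot]_{K_V}$. Decompose the kernel as
\[
K_V=st-R,\qquad s=\kappa_d-\delta\ge0.23,\qquad R=T-dc^2t .
\]
By \eqref{T}, the kernel $T$ acts on harmonics of degree $\ell$ as multiplication by $\eta_\ell^2$. The kernel $dc^2t$ cancels exactly the part of degree one. By \eqref{eta}, the other eigenvalues lie in $[0,c^2/(d+1)^2]$. The degree one part of a function $v$ has squared norm $d|m(v)|^2$, so
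\begin{equation}\label{spec}
0\le[v,v]_R\le\frac{c^2}{(d+1)^2}\Bigl(\int v^2\dd\sigma-d|m(v)|^2\Bigr).
\end{equation}

Put $u=(f+g)/2$ and $w=(f-g)/2$. Then $|u|+|w|\le1$ and $[f,g]=[u,u]-[w,w]$. Choose a unit vector $e$ and a number $x\in[0,1]$ with $m(u)=c(1-x)e$. Let $h=h_e$ and $\phi=h-u$. Almost everywhere, $|\phi|=h\phi=1-hu\ge|w|$. Also $m(\phi)=cxe$, and so
\begin{equation}\label{mass}
\int|z|\,|w|\dd\sigma\le\int|z|\,|\phi|\dd\sigma=cx .
\end{equation}
Since $|f-h|+|g-h|=2|\phi|$, the estimate \eqref{stab} says that $G(f,g)\ge c^2x/250$. It implies the rest of the theorem, so it is all that needs proof.

\emph{The case $x\ge1/5$.} By \eqref{spec},
\begin{align*}
[f,g]&=s|m(u)|^2-s|m(w)|^2-[u,u]_R+[w,w]_R\le sc^2(1-x)^2+\frac{c^2}{(d+1)^2},\\
[h,h]&=sc^2-[h,h]_R\ge sc^2-\frac{c^2\kappa_d}{(d+1)^2}.
\end{align*}
By Lemma \ref{const}, $(1+\kappa_d)/(d+1)^2\le5/64$ for all $d\ge3$. Therefore
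\[
G(f,g)\ge c^2\Bigl(sx(2-x)-\frac5{64}\Bigr)\ge c^2\Bigl(0.23\cdot0.36-\frac5{64}\Bigr)>\frac{c^2}{250}\ge\frac{c^2x}{250}.
\]

\emph{The case $x\le1/5$.} Substituting $u=h-\phi$ gives
\[
G(f,g)=2[h,\phi]-[\phi,\phi]+[w,w].
\]
Lemma \ref{cost} and \eqref{mass} give $[h,\phi]\ge(\kappa_{d-1}-\delta)c^2x$. By \eqref{spec}, $[\phi,\phi]\le s|m(\phi)|^2=sc^2x^2$. Take $\mu$ and $\Phi$ from Lemma \ref{const} with $n=d-1$. Since $\mu\le V$, Lemma \ref{gain} and \eqref{mass} give
\[
[w,w]=(V-\mu)|m(w)|^2-[w,w]_{T-\mu t}\ge-0.288\,c^2x .
\]
Adding the three estimates,
\[
G(f,g)\ge c^2x\Bigl(2(\kappa_{d-1}-\delta)-\frac{\kappa_d-\delta}5-0.288\Bigr).
\]
For $d=3$ the bracket is at least $0.378-0.05-0.288-1.8\,\delta\ge0.004$. For $d\ge4$ it is at least $0.46-0.074-0.288=0.098$. In both cases $G(f,g)\ge c^2x/250$.
\end{proof}

\subsection{Gull's and Gill's theorems with the best constant}

Consider two classical computers which play $N$ trials and may communicate freely between trials. Let $\mathcal F_1\subset\mathcal F_2\subset\cdots$ be $\sigma$-fields, where $\mathcal F_n$ describes the network just before the $n$th settings are drawn. It includes all earlier settings and outcomes, and any random numbers which the computers will use in trial $n$. The pair $(a_n,b_n)$ has law $\sigma\otimes\sigma$ and is independent of $\mathcal F_n$. The outcomes are $X_n=A_n(a_n)$ and $Y_n=B_n(b_n)$, where $A_n,B_n$ are jointly measurable random functions, determined by $\mathcal F_n$, with values in $[-1,1]$.

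A simulation is usually reported as a plot of correlation against angle. Divide the range $[0,\pi]$ of the angle between the settings into $J$ bins of equal width, and let $P_j$ be the probability of bin $j$. The \emph{plotted curve} $\widehat C$ is the step function whose value on bin $j$ is the sum of $X_nY_n$ over the trials in that bin, divided by $NP_j$. The use of expected counts as denominators, and the martingale method, are those of Gill (2003) \cite{gill2003}. The new ingredient is Theorem \ref{ineq}.

\begin{theorem}\label{memory}
For every $d\ge2$, every such network and every $\epsilon>0$,
\[
\mathbb P\Bigl(\|\widehat C+t\|\le\Delta_d-\frac{\epsilon+1/J}{\Delta_d}\Bigr)\le\exp(-11N\epsilon^2).
\]
The constant $\Delta_d$ is best possible, since independent repetitions of Bell's model give
\[
\E\|\widehat C+t\|\le\Delta_d+1/J+\sqrt{J/N}.
\]
\end{theorem}

\begin{proof}
Let a bar denote conditional expectation given the bin. As functions of the angle, $K$ and $T$ have derivatives bounded by $2/\pi$, so each varies by at most $2/J$ in a bin. A standard deviation is at most half the range. Hence $\|K-\bar K\|\le1/J$ and $\|T-\bar T\|\le1/J$. Also
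\[
|\bar K|\le\max|K|=\sqrt{1-4/\pi^2}-\tfrac2\pi\arccos\tfrac2\pi<0.211 .
\]
Put $Z_n=\bar K(a_n\cdot b_n)X_nY_n$. By Theorem \ref{ineq}, applied to $A_n$ and $-B_n$,
\[
\E(Z_n\mid\mathcal F_n)=[A_n,B_n]_{\bar K}\ge-\langle K,T\rangle-1/J .
\]
The Azuma--Hoeffding inequality \cite{Hoeffding} states that the mean of $N$ adapted variables in $[-M,M]$ falls $\epsilon$ or more below the mean of their conditional expectations with probability at most $\exp(-N\epsilon^2/(2M^2))$. For $M=0.211$ this is at most $\exp(-11N\epsilon^2)$. Now $N^{-1}\sum_nZ_n=\langle K,\widehat C\rangle$. So, outside the exceptional event,
\[
\Delta_d\,\|\widehat C+t\|\ge\langle K,\widehat C+t\rangle>\langle K,t-T\rangle-1/J-\epsilon=\Delta_d^2-1/J-\epsilon .
\]

For independent repetitions of Bell's model, $\widehat C$ has mean $-\bar T$, and its variance on bin $j$ is at most $1/(NP_j)$. Thus $\E\|\widehat C+\bar T\|^2\le J/N$. The last assertion follows from $\widehat C+t=(\widehat C+\bar T)+(T-\bar T)+K$.
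\end{proof}

\section{Conclusion}

The example which Bell gave in 1964 is the least squares solution to the problem of imitating the singlet by a local model. With uniformly random settings on the circle or the sphere, the plotted curve of a true singlet converges to the negative cosine as $J$ and $N/J$ grow. That of a classical network stays, asymptotically, at least $0.1508\ldots$ away from it, whatever algebra the program is written in and whatever use it makes of memory.

I do not claim that the visibility $0.98$ is the smallest for which Bell's model remains optimal on the sphere, and I leave the exact threshold open. Nor do I claim that Theorem \ref{memory} rejects local realism faster than a CHSH test. Its purpose is to give the exact size of the unavoidable error.

\section*{Appendix}

This appendix proves Lemma \ref{const}. First, $\kappa_2=1-8/\pi^2=0.1894\ldots$ and $\kappa_3=1/4$.

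Under $\E_n$, the variable $t^2$ has the beta distribution with parameters $\frac12$ and $\frac{n-1}2$. Hence
\[
n\,\E_n\bigl[t^2F(|t|)\bigr]=\E F\bigl(\sqrt{U_n}\bigr),
\]
where $U_n$ has the beta distribution with parameters $\frac32$ and $\frac{n-1}2$. The variables $U_n$ decrease stochastically as $n$ grows. With $F(t)=1-T(t)/t$ the left side is $\kappa_n$. This $F$ is decreasing and at most $1-2/\pi$. So $\kappa_n$ increases with $n$ and is less than $0.37$.

For $n\ge3$ take $\mu=2/\pi$ and $\Phi(t)=\frac2\pi(\arcsin t-t)$. By the power series of the arcsine, both $\Phi(t)$ and $\Phi(t)/t^2$ increase on $(0,1]$. The choice $F(t)=\Phi(t)/t^2$ therefore gives
\[
n\,\E_n\Phi(|t|)\le3\,\E_3\Phi(|t|)=\frac6\pi\Bigl(\frac\pi2-\frac32\Bigr)=3-\frac9\pi<0.136 .
\]

For $n=2$ take $\mu=3/4$ and write $|t|=\cos\theta$, with $\theta$ uniform on $[0,\pi/2]$. The function
\[
q(\theta)=T(\cos\theta)-\tfrac34\cos\theta=1-\frac{2\theta}\pi-\frac34\cos\theta
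\]
is convex, with $q(0)=1/4$, $q(\pi/7)=0.0385\ldots$ and $q(\pi/2)=0$. Its minimum is at $\sin\theta=8/(3\pi)$ and equals
\[
1-\frac2\pi\arcsin\frac8{3\pi}-\frac34\sqrt{1-\frac{64}{9\pi^2}}=-0.0418\ldots .
\]
Define $\Phi(\cos\theta)=\max\{q(\theta),0.042\}$, which is at least $|q(\theta)|$. As a function of $\theta$ it is convex, and it takes its least value $0.042$ on all of $[\pi/7,\pi/2]$. It is therefore nonincreasing in $\theta$, so $\Phi$ is nondecreasing in $|t|$. Bounding it by its chord on $[0,\pi/7]$ gives
\[
2\,\E_2\Phi(|t|)\le2\Bigl(\frac27\cdot\frac{0.25+0.042}2+\frac57\cdot0.042\Bigr)=\frac{1.004}{7}<0.144 .
\]

\end{document}
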